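# A short proof of the classification of Boolean generalized polymorphisms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chase and Filmus determined all ways in which a Boolean function of a matrix can be computed both row by row and column by column. Their proof is a long Fourier-analytic argument. We give a short, elementary and self-contained proof of the full theorem. The XOR/AND dichotomy comes from one fact: two non-identity maps $\{0,1\}\to\{0,1\}$ commute only if they are equal.

## 1. Introduction

Functions $f_0,\dots,f_m\colon\{0,1\}^n\to\{0,1\}$ and $g_0,\dots,g_n\colon\{0,1\}^m\to\{0,1\}$ form a *generalized polymorphism* if every matrix $z\in\{0,1\}^{n\times m}$ satisfies

$$
f_0\bigl(g_1(z_{11},\dots,z_{1m}),\dots,g_n(z_{n1},\dots,z_{nm})\bigr)
=g_0\bigl(f_1(z_{11},\dots,z_{n1}),\dots,f_m(z_{1m},\dots,z_{nm})\bigr).
\tag{1}
$$

**Previous work.** Dokow and Holzman [DH], motivated by judgment aggregation, treated the case $g_0=g_1=\dots=g_n$. Chase, Filmus, Minzer, Mossel and Saurabh [CFMMS] solved the case $g_1=\dots=g_n$ by Fourier analysis. Chase and Filmus [CF] extended that method and solved (1) in general. To our knowledge, theirs is the only previous proof of the general theorem. The later combinatorial work of Filmus [F1, F2] concerns a different setting, in which all input rows obey the same predicate.

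The proof in [CF] takes seven sections, with five propositions and three lemmas. It passes to real multilinear polynomials and studies their inclusion-maximal monomials by exchange arguments. It then shifts the variables to obtain a non-Boolean solution of (1), factors that solution, and determines which factorizations come from Boolean functions.

**What is new.** We prove the same theorem, with the same hypotheses and conclusion, from one short lemma. The proof stays within $\{0,1\}$ and relies on no outside result. Its basic move is to overwrite a row or column without changing that row's or column's output.

- Doing this to a row and a column in the two possible orders shows that certain one-bit maps commute. This determines the inner functions.
- Doing it along a connected set of rows and columns compresses that set to one bit. This determines the outer functions.

**Sources of the ideas.** We view rows and columns as *modules*, or bound sets, in the sense of Ashenhurst [A]. It is classical that overlapping modules of a Boolean function have a union that is a module, and that they interact through AND, OR or XOR. See [A], the monotone version of Birnbaum and Esary [BE], and the account by Bioch [B]. Lemma 2 is a version of these facts. We claim no novelty for its statement, and we prove it in full. Evaluating in two orders to obtain commutativity is in the spirit of the Eckmann–Hilton argument [EH].

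## 2. The theorem

Let $F(z)$ be the common value in (1), and let $Z\subseteq[n]\times[m]$ be the set of cells on which $F$ depends. Put

$$
\operatorname{row}(i)=\{j:(i,j)\in Z\},\qquad \operatorname{col}(j)=\{i:(i,j)\in Z\}.
$$

Split the indices $j\in\operatorname{row}(i)$ into $\operatorname{row}^{=1}(i)$ and $\operatorname{row}^{\ge2}(i)$ according to whether $|\operatorname{col}(j)|=1$ or $|\operatorname{col}(j)|\ge2$. Define $\operatorname{col}^{=1}(j)$ and $\operatorname{col}^{\ge2}(j)$ symmetrically.

Two cells of $Z$ are adjacent if they share a row or a column. Let $Z_1,\dots,Z_k$ be the connected components of this graph. Let $R_\ell$ and $C_\ell$ be the sets of rows and columns that meet $Z_\ell$. Let $R_\ell^{\ge2}$ and $C_\ell^{\ge2}$ consist of those that meet it in at least two cells.

**Theorem 1** (Chase and Filmus [CF, Theorem 1.1]). *Suppose that (1) holds, that $f_0,g_0$ depend on all coordinates, and that $f_1,\dots,f_m,g_1,\dots,g_n$ are non-constant.*

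*If $\operatorname{row}(i)=\{j\}$, then $g_i(y)=y_j\oplus\tau_i$ for some bit $\tau_i$. If $\operatorname{col}(j)=\{i\}$, then $f_j(x)=x_i\oplus\sigma_j$ for some bit $\sigma_j$. Moreover, there are Boolean functions $h$, $f_0^{(\ell)}$, $g_0^{(\ell)}$ such that*

$$
\begin{aligned}
f_0(x)&=h\bigl(f_0^{(1)}(x|_{R_1}),\dots,f_0^{(k)}(x|_{R_k})\bigr),\\
g_0(y)&=h\bigl(g_0^{(1)}(y|_{C_1}),\dots,g_0^{(k)}(y|_{C_k})\bigr),
\end{aligned}
\tag{2}
$$

*and each component $Z_\ell$ falls under one of the following cases.*

**Singleton case.** *$Z_\ell=\{(i,j)\}$, $f_0^{(\ell)}(x)=x_i\oplus\tau_i$ and $g_0^{(\ell)}(y)=y_j\oplus\sigma_j$.*

**XOR and AND cases.** *There are an operation $\odot\in\{\oplus,\wedge\}$, Boolean functions $\gamma_i,\phi_j$, and bits $D_i,B_j,\kappa_{ij}$ such that, for all $i\in R_\ell^{\ge2}$ and all $j\in C_\ell^{\ge2}$ respectively,*

$$
\begin{aligned}
g_i(y)\oplus D_i&=\bigodot_{j\in\operatorname{row}^{\ge2}(i)}(y_j\oplus\kappa_{ij})\ \odot\ \gamma_i\bigl(y|_{\operatorname{row}^{=1}(i)}\bigr),\\
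f_j(x)\oplus B_j&=\bigodot_{i\in\operatorname{col}^{\ge2}(j)}(x_i\oplus\kappa_{ij})\ \odot\ \phi_j\bigl(x|_{\operatorname{col}^{=1}(j)}\bigr),
\end{aligned}
\tag{3}
$$

*and*

$$
\begin{aligned}
f_0^{(\ell)}(x)&=\bigodot_{i\in R_\ell^{\ge2}}(x_i\oplus D_i)\ \odot\bigodot_{j\in C_\ell^{\ge2}}\phi_j\bigl((x\oplus\tau)|_{\operatorname{col}^{=1}(j)}\bigr),\\
g_0^{(\ell)}(y)&=\bigodot_{j\in C_\ell^{\ge2}}(y_j\oplus B_j)\ \odot\bigodot_{i\in R_\ell^{\ge2}}\gamma_i\bigl((y\oplus\sigma)|_{\operatorname{row}^{=1}(i)}\bigr).
\end{aligned}
\tag{4}
$$

*When $\odot=\oplus$, all the bits $D_i,B_j,\kappa_{ij}$ are $0$.*

We have written the XOR and AND cases of [CF] with one set of formulas. As usual, an empty XOR is $0$, an empty AND is $1$, and a function of no variables is a constant.

## 3. Two modules that meet

Let $H$ be a function on $\{0,1\}^Z$ with values in any set. For $A\subseteq Z$ and $p\colon\{0,1\}^A\to\{0,1\}$, we write $p(z)$ for $p(z|_A)$. We call $A$ a *module* of $H$ with *summary* $p$ if

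$$
H(z)=H(z')\quad\text{whenever $z,z'$ agree outside $A$ and } p(z)=p(z').
$$

That is, $H$ sees the cells of $A$ only through the bit $p$.

**Lemma 2.** *Let $A,B$ be modules of $H$ with summaries $p,q$, and suppose that $H$ depends on a cell $e\in A\cap B$.*

**(a)** *$A\cup B$ is a module of $H$.*

**(b)** *Suppose also that $A\cap B=\{e\}$, and that each of $p,q$ depends on some cell other than $e$. Then one of the following holds.*

- (XOR) *Flipping $z_e$ always flips both $p$ and $q$.*
- (AND) *For some bit $\kappa$, setting $z_e=\kappa$ makes both $p$ and $q$ constant.*

*Proof.* Choose inputs $a^0,a^1$ that differ only at $e$, with $a^t_e=t$ and $H(a^0)\ne H(a^1)$. Both summaries must distinguish $a^0$ from $a^1$. Negating a summary affects neither the hypotheses nor the conclusions, so we may assume that

$$
p(a^t)=q(a^t)=t\qquad(t=0,1).
$$

To *reset $A$* in an input $z$, compute $t=p(z)$ and overwrite $z|_A$ with $a^t|_A$. This preserves the value of $p$, and hence that of $H$. Resetting $B$ is defined in the same way, using $q$.

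(a) Given $z$, reset $A$ and then reset $B$. The result agrees with $z$ outside $A\cup B$. On $A\cup B$ it agrees with $a^r$, where $r$ is the bit used in the second reset, because $a^0$ and $a^1$ coincide on $A\setminus B$. Thus $H(z)$ is determined by $r$ and the entries outside $A\cup B$. Since $r$ depends only on $z|_{A\cup B}$, it is a summary for $A\cup B$.

(b) For assignments $u$ to $A\setminus\{e\}$ and $v$ to $B\setminus\{e\}$, define maps $P_u,Q_v\colon\{0,1\}\to\{0,1\}$ by

$$
P_u(t)=p(u,t),\qquad Q_v(t)=q(t,v),
$$

where $t$ is the value at $e$. Consider the input that equals $(u,t,v)$ on $A\cup B$ and agrees with $a^0$ elsewhere. Resetting $A$ and then $B$ turns it into $a^{Q_v(P_u(t))}$. Resetting $B$ and then $A$ turns it into $a^{P_u(Q_v(t))}$. Resets preserve $H$, and $H(a^0)\ne H(a^1)$, so

$$
P_u\circ Q_v=Q_v\circ P_u\qquad\text{for all }u,v.
$$

The non-identity maps on $\{0,1\}$ are negation and the two constants, and no two of these three commute. So every non-identity $P_u$ equals every non-identity $Q_v$. Both families contain a non-identity map, since $p$ and $q$ depend on cells other than $e$. Hence there is a single map $\alpha\ne\mathrm{id}$ such that all $P_u$ and $Q_v$ lie in $\{\mathrm{id},\alpha\}$.

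If $\alpha$ is negation, then (XOR) holds. If $\alpha$ is the constant $\kappa$, then $P_u(\kappa)=Q_v(\kappa)=\kappa$ for all $u,v$, so (AND) holds. ∎

## 4. Proof of Theorem 1

Let $x(z)\in\{0,1\}^n$ and $y(z)\in\{0,1\}^m$ be the vectors of row outputs and column outputs, so that

$$
F(z)=f_0(x(z))=g_0(y(z)).
$$

The functions $g_1,\dots,g_n$ are non-constant and read disjoint sets of cells, so $z\mapsto x(z)$ is onto. Since $f_0$ depends on coordinate $i$, we can fix the other rows so that $F$ becomes $g_i$ or its negation. Hence $g_i$ depends on exactly the coordinates in $\operatorname{row}(i)$. In particular, if $\operatorname{row}(i)=\{j\}$ then $g_i(y)=y_j\oplus\tau_i$ for some bit $\tau_i$. The same statements hold for columns. From now on we ignore the cells outside $Z$.

A *line* is a row or column of $Z$. For a line $L$, let $p_L$ be the corresponding $g_i$ or $f_j$, viewed as a function of $z|_L$. It depends on every cell of $L$. By (1), $L$ is a module of $F$ with summary $p_L$.

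A line is *long* if it has at least two cells. A *crossing* is a cell whose row and column are both long. Thus the crossings in a long row $i$ are the cells $(i,j)$ with $j\in\operatorname{row}^{\ge2}(i)$, and similarly for columns.

### Step 1: the inner functions

Fix a component $Z_\ell$ that is not a singleton. For each crossing $e\in Z_\ell$, apply Lemma 2(b) to $F$ and the two lines through $e$. Label $e$ with the resulting alternative, XOR or AND. In the AND case, let $\kappa_e$ be the resulting bit.

*All crossings of $Z_\ell$ have the same label.* This holds for two crossings $e\ne e'$ on a common line $L$: if setting $z_e=\kappa_e$ makes $p_L$ constant, then flipping $z_{e'}$ cannot always flip $p_L$. For two arbitrary crossings, take a shortest path between them. It alternates between row steps and column steps, so all its cells are crossings, and the label is constant along it.

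Let $\odot$ be the operation named by the common label. If there are no crossings, take $\odot=\oplus$. Let $L$ be a long line of $Z_\ell$, and let $K$ be its set of crossings. We claim that

$$
p_L(z)\oplus D_L=\bigodot_{e\in K}(z_e\oplus\kappa_e)\ \odot\ \psi_L(z|_{L\setminus K})
\tag{5}
$$

for some bit $D_L$ and some Boolean function $\psi_L$.

- If $\odot=\oplus$, flipping any cell of $K$ flips $p_L$. Take $D_L=0$ and all $\kappa_e=0$, and obtain $\psi_L$ from $p_L$ by setting the cells of $K$ to $0$.
- If $\odot=\wedge$, then $p_L$ is constant on each half-cube $\{z_e=\kappa_e\}$ with $e\in K$. These half-cubes have a common point, so $p_L$ takes a single value $D_L$ on their union. Obtain $\psi_L$ from $p_L\oplus D_L$ by setting $z_e=\kappa_e\oplus1$ for all $e\in K$.

This proves (5). Renaming $(D_L,\psi_L)$ as $(D_i,\gamma_i)$ for row $i$, and as $(B_j,\phi_j)$ for column $j$, gives (3).

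### Step 2: one bit for each component

*Define* $f_0^{(\ell)}$ and $g_0^{(\ell)}$ by the formulas in the theorem. Then

$$
f_0^{(\ell)}(x(z))=g_0^{(\ell)}(y(z))=\Phi_\ell(z),
\tag{6}
$$

where $\Phi_\ell(z)=z_e$ if $Z_\ell=\{e\}$, and otherwise

$$
\Phi_\ell(z)=\bigodot_{\text{crossings }e\in Z_\ell}(z_e\oplus\kappa_e)\ \odot\bigodot_{\text{long lines }L\subseteq Z_\ell}\psi_L(z).
\tag{7}
$$

For singletons, (6) is immediate. Otherwise, substitute $x=x(z)$ in (4). By (3), the factors $x_i\oplus D_i$ contribute each crossing once, together with $\psi_L$ for each long row $L$. The remaining factors contribute $\psi_L$ for each long column $L$, since $x_i\oplus\tau_i=z_{ij}$ when $i\in\operatorname{col}^{=1}(j)$. The computation for $g_0^{(\ell)}$ is symmetric.

*The function $\Phi_\ell$ is non-constant.* This is clear for singletons. Otherwise, pick a long line $L\subseteq Z_\ell$. The factors in (7) read disjoint sets of cells. If $\odot=\wedge$, none of them is identically $0$, by (5) and because the inner functions are non-constant. So for either operation we can fix the cells outside $L$ so that $\Phi_\ell$ becomes $p_L$ or its negation.

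### Step 3: the outer functions

Fix $\ell$ and consider the pair

$$
H(z)=\bigl(F(z),\Phi_\ell(z)\bigr).
$$

By (1) and (6), $H$ is a function of $x(z)$ and also a function of $y(z)$. So every line is a module of $H$. Also, $H$ depends on every cell of $Z$, because $F$ does.

Since $Z_\ell$ is connected, its lines can be ordered so that each line after the first meets an earlier one. Repeated use of Lemma 2(a) shows that $Z_\ell$ is a module of $H$, with some summary $r$. Now $\Phi_\ell$ is a coordinate of $H$ and reads only cells of $Z_\ell$, so it is a function of $r$. Being non-constant, it equals $r$ or $r\oplus1$. Therefore any change inside $Z_\ell$ that preserves $\Phi_\ell$ also preserves $F$.

This holds for every $\ell$. Changing one component at a time, we see that inputs with the same values of $\Phi_1,\dots,\Phi_k$ have the same value of $F$. Thus $F=h(\Phi_1,\dots,\Phi_k)$ for some $h\colon\{0,1\}^k\to\{0,1\}$. By (6), the two identities in (2) hold at $x=x(z)$ and $y=y(z)$ for every $z$. The maps $z\mapsto x(z)$ and $z\mapsto y(z)$ are onto, so (2) holds everywhere. ∎

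**Remark.** The computation of (6) uses only the formulas in Theorem 1. Together with (2), it therefore also proves the converse: all functions of the stated form satisfy (1).
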